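\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}

\title{Delayed-Clairvoyant Flow Time Scheduling\\ via a Threshold Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive online at a single preemptive machine, and the goal is to minimize
their total flow time. In the $\alpha$-clairvoyant model, the length of a job is
disclosed only after an $\alpha$-fraction of it has been processed. Lindermayr
and Schl\"oter gave an $\cO(\frac{1}{1-\alpha})$-competitive algorithm for every
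$\alpha\in[0,1)$. Gupta, Kaplan, Lindermayr, Schl\"oter, and
Yingchareonthawornchai showed that this algorithm has the optimal deterministic
ratio $\lceil\frac{1}{1-\alpha}\rceil$, and later simplified their analysis.

We give a self-contained proof of the optimal bound in under two pages. It counts
the work done in one time interval and then compares two sorted lists. It needs
no borrow graph, no induction over time, and no linear program.
\end{abstract}

\section{Introduction}

We consider a single machine that receives jobs online and may interrupt and
resume them at no cost. The \emph{flow time} of a job is its completion time minus
its release date. An algorithm is \emph{$\rho$-competitive} if, on every instance,
its total flow time is at most $\rho$ times the offline optimum. When job lengths
are known on arrival, running a job of shortest remaining processing time (SRPT)
is optimal~\cite{Sch68}. When they stay hidden until completion, no constant ratio
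is achievable~\cite{MPT94}.

The \emph{$\alpha$-clairvoyant} model of Yingchareonthawornchai and
Torng~\cite{YT17} lies between these extremes. Each job emits a signal once an
$\alpha$-fraction of it has been processed, and this reveals its length. The main
theorem of Lindermayr and Schl\"oter~\cite{LS26} states that the model admits an
$\cO(\frac{1}{1-\alpha})$-competitive algorithm for every $\alpha\in[0,1)$. We
know of three approaches to this result.
\begin{description}
\itemsep0pt
\item[Borrow graphs:] The proof in~\cite{LS26} routes a flow from the algorithm's
unfinished jobs to those of the optimum. Bounding this flow takes a long study of
the layers and bottlenecks of the underlying graph.
\item[Induction over time:] Gupta et al.~\cite{GKL25} analyze the same algorithm,
which they call Shortest Lower-Bound First (SLF). They prove the ratio
$\lceil\frac{1}{1-\alpha}\rceil$ and a matching lower bound for deterministic
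algorithms. Their later note~\cite{GKL26a} contains the simplest earlier proof we
are aware of. It tracks frozen jobs and leaders, and it carries a volume invariant
through two kinds of time intervals, using about a dozen lemmas and observations.
\item[Dual fitting:] The same authors~\cite{GKL26b} obtain the asymptotic bound
for a different algorithm in a more general model with noisy estimates. They fit a
dual solution to a linear program, after assigning effective classes to the jobs
and pruning some jobs.
\end{description}

\subsection{Our Results}

We give a short proof of the main theorem of~\cite{LS26}, with the sharp constant
of~\cite{GKL25}.

\begin{theorem}\label{thm:main}
Let $\alpha\in[0,1)$. There is a deterministic $\alpha$-clairvoyant online
algorithm for total flow time on a single machine whose competitive ratio is at
most $\lceil\frac{1}{1-\alpha}\rceil\le\frac{2}{1-\alpha}$.
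\end{theorem}

Neither the statement nor the algorithm is new; our contribution is the analysis.
The algorithm gives each job a rank and serves the jobs of least rank. Given a
time $t$ and a threshold $x$, we go back from $t$ for as long as the least rank is
at most $x$. In the resulting interval, at most one job from before the interval
is served, and it receives at most $x$ units of work. Counting the work in the
interval therefore compares the algorithm with the optimum up to an additive
error of $x$. After we sort the unfinished jobs of both schedules, a shift by one
position absorbs this error for every $x$.

\subsection{Further Related Work}

Going back to the last time a job above some threshold was served is a standard
step in flow time analysis~\cite{LR07,BLMP04}. The fact that only one job can drop
below the threshold at that time is familiar from queueing theory, where such a
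job is called recycled; see~\cite{SHS18}, from which we also take the word
\emph{rank}. This job plays the role of the bottleneck in~\cite{LS26}.

Our lower bound on the optimum is the excess inequality of Bansal and
Pruhs~\cite{BP14}. As in~\cite{GKL26b}, we apply it to the jobs released in a
final interval, with lengths reduced to values between the elapsed and the true
processing times. Comparing sorted volumes goes back to Schrage~\cite{Sch68} and
underlies~\cite{GKL25,GKL26a}, and our copies of the optimum's jobs resemble the
slots of~\cite{LS26}. What we add is the inequality of Lemma~\ref{lem:volume},
which compares the current ranks of the algorithm's jobs with the peak ranks of
the optimum's jobs, and the observation that this inequality already implies the
sharp ratio.

\subsection{Organization}

Section~\ref{sec:algo} describes the algorithm and its basic properties.
Section~\ref{sec:analysis} contains the whole analysis.

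\section{The Algorithm}\label{sec:algo}

An instance consists of finitely many jobs $j$ with release dates $r_j\ge0$ and
processing times $p_j>0$. As in~\cite{LS26,GKL25}, several jobs may share the
machine. Let $y_j(t)$ be the work the algorithm has done on $j$ by time $t$, let
$p_j(t):=p_j-y_j(t)$, and let $C_j$ be the completion time of $j$. The set of
\emph{available} jobs is $A(t):=\{j\mid r_j\le t<C_j\}$. An available job is
\emph{clairvoyant} if $y_j(t)\ge\alpha p_j$.

For $\alpha=0$, all lengths are known on arrival, and Theorem~\ref{thm:main} is
the optimality of SRPT~\cite{Sch68}. From now on, let $0<\alpha<1$, and put
$\eps:=1-\alpha$ and $K:=\lceil1/\eps\rceil$.

\paragraph{Intuition}
A job that has not yet emitted its signal has more than
$\frac{\eps}{\alpha}y_j(t)$ work left. The algorithm runs SRPT and uses this lower
bound wherever it does not know the true value. Accordingly, we define the
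\emph{rank} and the \emph{peak} of any job $j$ at any time $t\ge0$ as
\[
  \eta_j(t):=\min\Big\{\frac{\eps}{\alpha}\,y_j(t),\ p_j(t)\Big\}
  \qquad\text{and}\qquad
  h_j(t):=\max_{0\le u\le t}\eta_j(u)\ .
\]
The first term attains the minimum up to the signal, and the second term from the
signal on, so the algorithm knows the rank of every available job. The rank is
continuous in $t$ and changes only while $j$ is processed. It rises from $0$ to
$\eps p_j$, which it reaches at the signal, and then falls back to $0$.

\paragraph{Algorithm Description}
Whenever $A(t)\ne\emptyset$, consider the jobs of least rank in $A(t)$.
\begin{enumerate}
\itemsep0pt
\item If some of them are clairvoyant, process an arbitrary one of these alone.
\item Otherwise, share the machine equally among all of them.
\end{enumerate}
Up to tie-breaking, this is the algorithm of~\cite{LS26}, written in the form
of~\cite{GKL25}.

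\paragraph{Properties}
A job chosen by Rule~1 keeps the machine until it completes or another job
arrives. Under Rule~2, the running jobs have a common, increasing rank. Between
releases and signals, their set can only grow until Rule~1 takes over. Hence the
schedule consists of finitely many \emph{phases}: half-open intervals in which the
available jobs, the clairvoyant jobs, and the processing rates are all fixed. A
rank decreases in a phase only if its job is clairvoyant and runs alone.

\begin{observation}\label{obs:rank}
For every job $j$ and every time $t$,
\begin{enumerate}[(a)]
\itemsep0pt
\item $y_j(t)+\eta_j(t)=h_j(t)/\eps\le p_j$, and
\item $\eta_j(t)>0$ if $j\in A(t)$ and $r_j<t$.
\end{enumerate}
\end{observation}

\begin{proof}
If $y_j(t)\le\alpha p_j$, then $h_j(t)=\eta_j(t)=\frac{\eps}{\alpha}y_j(t)$, and
both sides of the equation in~(a) equal $y_j(t)/\alpha\le p_j$. Otherwise,
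$h_j(t)=\eps p_j$ and $\eta_j(t)=p_j(t)$, and both sides equal $p_j$.

For~(b), note that $j$ has rank $0$ at time $r_j$, while clairvoyant jobs have
positive rank. So Rule~2 starts processing $j$ at once, and $y_j(t)>0$. Also
$p_j(t)>0$, as $j$ is available.
\end{proof}

\section{The Analysis}\label{sec:analysis}

Fix an optimal schedule, and let $O(t)$ be the set of jobs that are released but
unfinished in it at time~$t$. We show that the algorithm is locally competitive.

\begin{theorem}\label{thm:local}
For every time $t\ge0$, we have $|A(t)|\le K\cdot|O(t)|$.
\end{theorem}

The total flow times of the two schedules are $\int_0^\infty|A(t)|\,dt$ and
$\int_0^\infty|O(t)|\,dt$, so this implies Theorem~\ref{thm:main}.

For the rest of the section, fix $t$. Both sets stay the same for a short while
after $t$, so we may assume that $t$ is not a release date. We abbreviate
$A:=A(t)$, $O:=O(t)$, $\eta_j:=\eta_j(t)$, and $h_j:=h_j(t)$.

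\subsection{Old and New Jobs}

Let $x>0$ be a threshold.

\begin{definition}[Low times]\label{def:low}
A time $u$ is \emph{low} if some job in $A(u)$ has rank at most $x$ at time $u$.
Let $s\in[0,t]$ be minimal such that all times in $[s,t)$ are low. A job is
\emph{old} if it is released before $s$, and \emph{new} if it is released in
$[s,t)$.
\end{definition}

The minimum exists because phases are closed on the left and ranks are
continuous. It may happen that $s=t$.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}[(a)]
\itemsep0pt
\item Every new job $j$ has $h_j\le x$.
\item An old job $j\in A(s)$ with $\eta_j(s)>x$ is not processed in $[s,t)$, and
so $\eta_j>x$.
\item At most one old job $b\in A(s)$ has $\eta_b(s)\le x$. If it exists, then it
is clairvoyant at time $s$ and $p_b(s)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
During $[s,t)$, only jobs of rank at most $x$ are processed, so a rank above $x$
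does not change. This gives~(b). By continuity, it also shows that a rank that is
at most $x$ at time $s$ remains so until time $t$. This gives~(a), since a new job
has rank $0$ up to time $s$.

For~(c), let $b$ be such a job. Then $s>r_b\ge0$. By the minimality of $s$, there
are times $u<s$ arbitrarily close to $s$ that are not low. Job $b$ is available
throughout $[r_b,s]$, so $\eta_b(u)>x$ at these times once $u\ge r_b$. By
continuity, $\eta_b(s)=x$, and the rank of $b$ is decreasing in the phase that
contains the times just before $s$. Hence $b$ is clairvoyant and runs alone in
this phase. It is therefore unique, and $p_b(s)=\eta_b(s)=x$.
\end{proof}

\subsection{The Volume Bound}

We now count the work that the two schedules do between $s$ and $t$.

\begin{lemma}\label{lem:volume}
For every $x>0$,
\begin{equation}\label{eq:threshold}
  \sum_{j\in A:\ \eta_j\le x}\eta_j\ \le\ x+K\sum_{i\in O:\ h_i\le x}h_i\ .
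\end{equation}
Moreover,
\begin{equation}\label{eq:total}
  \sum_{j\in A}\eta_j\ \le\ K\sum_{i\in O}h_i\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ consist of the new jobs and, if it exists, the job $b$ of
Lemma~\ref{lem:structure}(c). The machine is busy throughout $[s,t)$. By
Lemma~\ref{lem:structure}(b), it works only on $B$ during this time, and $B$
contains every $j\in A$ with $\eta_j\le x$.

For each job in $B$, add its rank at time $t$ to the work it receives in $[s,t)$.
For a new job $j$, the result is $h_j/\eps$ by Observation~\ref{obs:rank}(a). For
$b$, whose rank from time $s$ on is its remaining processing time, the result is
$p_b(s)=x$. Summing over $B$ gives
\begin{equation}\label{eq:alg}
  (t-s)+\sum_{j\in B}\eta_j\ \le\ x+\sum_{j\text{ new}}\frac{h_j}{\eps}\ ,
\end{equation}
where the term $x$ can be omitted if $b$ does not exist.

The optimum processes every new job outside $O$ entirely within $[s,t]$. Using
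Observation~\ref{obs:rank}(a) again, we get
\begin{equation}\label{eq:opt}
  \sum_{j\text{ new},\ j\notin O}\frac{h_j}{\eps}
  \ \le\ \sum_{j\text{ new},\ j\notin O}p_j\ \le\ t-s\ .
\end{equation}
Together, \eqref{eq:alg} and \eqref{eq:opt} yield
\[
  \sum_{j\in A:\ \eta_j\le x}\eta_j\ \le\ \sum_{j\in B}\eta_j
  \ \le\ x+\frac1\eps\sum_{i\text{ new},\ i\in O}h_i\ .
\]
Now \eqref{eq:threshold} follows from Lemma~\ref{lem:structure}(a) and
$1/\eps\le K$.

For \eqref{eq:total}, take $x>\max_j p_j$. Then all ranks are below $x$. The job
$b$ cannot exist, since it would have $p_b(s)=x$, so the same calculation holds
without the term $x$.
\end{proof}

\subsection{Sorting and the Proof of Theorem~\ref{thm:local}}

The remaining step makes no further use of the schedules.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $a_1\le\dots\le a_n$ be the ranks $\eta_j$ of the $n=|A|$ jobs in $A$. They
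are positive by Observation~\ref{obs:rank}(b). Let $o_1\le\dots\le o_m$ be the
peaks $h_i$ of the jobs in $O$, each listed $K$ times, so that $m=K\cdot|O|$.
Suppose that $n>m$.

If $a_{k+1}\ge o_k$ for all $1\le k\le m$, then
$a_1+\dots+a_n>o_1+\dots+o_m$, because $a_1>0$. This contradicts
\eqref{eq:total}.

Otherwise, let $k$ be the least index with $a_{k+1}<o_k$, and set $x:=a_{k+1}$.
Then
\[
  \sum_{\ell:\ a_\ell\le x}a_\ell
  \ \ge\ a_1+(a_2+\dots+a_k)+x
  \ >\ (o_1+\dots+o_{k-1})+x
  \ \ge\ x+\sum_{\ell:\ o_\ell\le x}o_\ell\ .
\]
The strict inequality uses $a_1>0$ and the minimality of $k$, and the last
inequality uses $o_k>x$. This contradicts \eqref{eq:threshold}. Hence $n\le m$.
\end{proof}

\section{Conclusion}

The optimal deterministic ratio for $\alpha$-clairvoyant flow time scheduling
follows from one volume inequality per threshold. The sorting step also shows
where the ceiling in $\lceil\frac{1}{1-\alpha}\rceil$ enters: each unfinished job
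of the optimum must be listed an integral number of times. It would be interesting
to know whether a similar argument can replace dual fitting in the model with
noisy estimates~\cite{GKL26b}.

\end{document}
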